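# Sharp effective right convergence for probability graphons

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zucal proved by compactness that probability graphons converge in cut distance if and only if their quotient sets converge, and if and only if their overlay functionals converge. We replace these equivalences by explicit inequalities. If D is the Hausdorff distance between quotient sets, maximised over the number of parts, then D ≤ δ□ ≤ 3D^{1/3} for every Polish space of decorations. The exponent 1/3 is optimal, already for ordinary graphons. For overlay functionals we find the optimal dependence on the precision, the number of parts and the number of colours. Unlike quotient sets, they control the cut distance uniformly only when the decoration space is compact. Finally, no fixed number of parts determines a graphon.

## 1. Introduction

### 1.1 Setting

Let $(Z,d)$ be a complete separable metric space. A *probability graphon*, or *kernel*, is a measurable map $W$ from $[0,1]^2$ to the probability measures on $Z$. Write
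$$W[f](x,y)=\int f\,dW(x,y),\qquad W(S\times T)=\int_{S\times T}W,\qquad M_W=W([0,1]^2).$$
Let $\mathrm{LP}$ be the Lévy–Prokhorov distance and $\mathrm{tv}(\mu,\nu)=\sup_A|\mu(A)-\nu(A)|$. Following [1], put
$$d_\square(U,W)=\sup_{S,T}\mathrm{LP}\big(U(S\times T),W(S\times T)\big),$$
and let $\delta_\square(U,W)\le1$ be its infimum over measure-preserving relabellings.

The set $[N]$ always carries the discrete metric, for which $\mathrm{LP}=\mathrm{tv}$ on sub-probability measures. The case $Z=[2]$ gives ordinary graphons with the usual cut distance.

Let $P,Q$ be partitions of $[0,1]$ into $k$ labelled, possibly empty, parts, and write $P_I=\bigcup_{i\in I}P_i$. As in [14], the distance between the quotients $U/P$ and $W/Q$ is
$$\sum_i\big||P_i|-|Q_i|\big|+\max_{I,J\subseteq[k]}\mathrm{LP}\big(U(P_I\times P_J),W(Q_I\times Q_J)\big).$$
Let $D_k=D_k(U,W)$ be the resulting Hausdorff distance between the sets of $k$-part quotients of $U$ and of $W$.

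For a probability vector $a$ on $[k]$ and functions $\beta_{ij}\in C_b(Z)$, the *overlay functional* is
$$\mathcal C(W;a,\beta)=\sup_{P:\,|P_i|=a_i}\ \sum_{i,j}\int_{P_i\times P_j}W[\beta_{ij}].$$
Let $E_k=E_k(U,W)$ be the supremum of $|\mathcal C(U;a,\beta)-\mathcal C(W;a,\beta)|$ over all $a$ and all 1-Lipschitz $\beta_{ij}:Z\to[0,1]$.

Put $D_\infty=\sup_kD_k$ and $E_\infty=\sup_kE_k$. The constants $C,c>0$, and those implicit in $\asymp$, are absolute.

### 1.2 Previous results

Zucal [14, Theorem 1.1] proved that $\delta_\square(W_n,W)\to0$ is equivalent to $D_k(W_n,W)\to0$ for every $k$, and to convergence of all overlay functionals. He remarks that his proof is not effective and leaves an explicit inequality open. The equivalence in his sequel [15] is also topological.

For real-valued graphons the equivalence is due to Borgs, Chayes, Lovász, Sós and Vesztergombi [3]; see also [12, Chapter 12]. They give an explicit bound on the cut distance in terms of overlay functionals with exponentially many parts. Converting $D_k$ into a bound on overlay functionals costs a power of $k$, so that route needs $D_k$ to be exponentially small. Later work includes an $L^p$ theory [2], a weak* formulation [5] and a theory of coloured graphons [9].

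I know of no earlier effective theorem for general probability graphons. Even for ordinary graphons, I know of no earlier determination of the optimal rates.

### 1.3 New results

**Theorem 1.** For every $Z$ and all kernels $U,W$,
$$D_\infty(U,W)\le\delta_\square(U,W)\le3\,D_\infty(U,W)^{1/3}.$$

The left inequality is from [14]. The right one needs no tightness assumption and does not depend on $Z$.

For $N\ge2$ and $0\le r\le\frac12$, call $W$ *$(N,r)$-covered* if there are $z_1,\dots,z_N\in Z$ with
$$M_W\{z:\min_c d(z,z_c)>r\}\le r.$$
For each $0<r\le\frac12$, every kernel is $(N,r)$-covered for some $N$. If $Z=[N]$, we may take $r=0$.

**Theorem 2.** Let $W$ be $(N,r)$-covered, let $U$ be arbitrary, and let $k\ge4$.

(a) We have
$$\delta_\square(U,W)\le4r+C\left((D_k\log N)^{1/3}+\sqrt{\frac{\log N}{\log k}}\right).$$

(b) If $r>0$ and $\lambda=r^{-1}\log(N/r)$, then
$$\delta_\square(U,W)\le6r+C\sqrt{\log N\left(\lambda E_k+\frac1{\log k}\right)}.$$
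For $Z=[N]$ this holds with $r=0$ and $\lambda=1$.

For $Z=[2]$, part (b) is a form of the result of [3], and I do not claim that case as new.

To state optimality, let $\Delta^D(N,k,\eta)$ be the supremum of $\delta_\square(U,W)$ over kernels with $Z=[N]$ and $D_k(U,W)\le\eta$. Define $\Delta^E$ in the same way from $E_k$.

**Theorem 3.** Let $N\ge2$, $4\le k\le\infty$ and $0<\eta\le1$, with $\eta\ge1/k$. Then
$$\Delta^D(N,\infty,\eta)\asymp\eta^{1/3},$$
$$\Delta^E(N,k,\eta)\asymp\min\left\{1,\sqrt{\log N\,(\eta+1/\log k)}\right\},$$
$$\Delta^D(N,k,\eta)\ge c\min\left\{1,\ \eta^{1/3}+\sqrt{\log N/\log k}\right\}.$$
In particular, for ordinary graphons $\Delta^D(2,k,\eta)\asymp\eta^{1/3}+(\log k)^{-1/2}$. All lower bounds are attained by symmetric kernels.

In this range, the only factor I do not determine is $(\log N)^{1/3}$ in the first term of Theorem 2(a) for finite $k$.

The two notions of right convergence are topologically equivalent, but they behave differently with respect to uniform bounds.

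**Corollary 4.** The implication $E_\infty(U_n,W_n)\to0\Rightarrow\delta_\square(U_n,W_n)\to0$ holds for all pairs of sequences if and only if $Z$ is compact. With $D_\infty$ in place of $E_\infty$, it holds for every $Z$.

Finally, "for every $k$" in the qualitative theorem cannot be replaced by any single $k$.

**Theorem 5.** For every $k$ there are two finite forests whose graphons have exactly the same set of $k$-part quotients and have positive cut distance.

## 2. Images of kernels

We allow kernels on any standard probability space, and we pull kernels back along measure-preserving maps without comment. Then $\delta_\square$ is the infimum of $d_\square$ over couplings of the two underlying spaces [1, Proposition 3.18].

We have $\mathrm{LP}\le\mathrm{tv}$. If $\mathrm{LP}(\mu_t,\nu_t)\le\varepsilon$ for all $t$, the same bound holds for mixtures over $t$, by integrating the defining inequalities. Hence $d_\square$ has this *mixture property* too.

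Let $V$ be a kernel on $\Omega$, and let $\pi$ be a coupling of $\Omega$ and $X$. The *image* of $V$ under $\pi$ is the kernel on $X$ given by
$$(\pi V)(x',y')=\mathbb E[V(x,y)\mid x',y'],$$
where $(x,x')$ and $(y,y')$ are independent with law $\pi$. Write $\mathcal I_X(V)$ for the set of images of $V$ on $X$. By gluing couplings, an image of an image is an image.

Put $g(x)=\mathbb P(x'\in S\mid x)$ and $h(y)=\mathbb P(y'\in T\mid y)$. Then $(\pi V)(S\times T)$ is the mixture of the measures $V(\{g>s\}\times\{h>t\})$ over $s,t\in[0,1]$. Therefore
$$d_\square(\pi V,\pi V')\le d_\square(V,V').\tag{1}$$
A kernel and its pullback are images of each other. So pullbacks change neither $d_\square$ nor the sets $\mathcal I_X$.

For a kernel $H$ on $X=([k],a)$, write $\langle H,\beta\rangle=\sum_{i,j}a_ia_jH[\beta_{ij}](i,j)$.

**Lemma 6.** $D_k(U,W)$ is the supremum, over all $X=([k],a)$, of the $d_\square$-Hausdorff distance between $\mathcal I_X(U)$ and $\mathcal I_X(W)$. Also $\mathcal C(W;a,\beta)=\sup_{H\in\mathcal I_X(W)}\langle H,\beta\rangle$.

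*Proof.* A coupling of $[0,1]$ and $X$ is a fractional partition with weights $a$. It is a weak* limit of genuine partitions with those weights. Each $W[f]$ with $f\in C_b(Z)$ defines a compact operator on $L^2$, so the cell measures $W(P_i\times P_j)$ converge weakly along such a sequence. Thus genuine partitions give a dense subset of $\mathcal I_X(W)$. This proves the formula for $\mathcal C$, and shows that $D_k$ is at most the stated supremum.

Conversely, let $P,Q$ have weights $a,b$. Relabel a set of measure $\|a-b\|_1/2$ so that $Q$ gets weights $a$. Every $W(Q_I\times Q_J)$ changes by at most $\|a-b\|_1$ in $\mathrm{tv}$. So the distance between the two quotients does not increase. ∎

By (1) and Lemma 6:
$$\text{if each of $U,W$ is within $d_\square$-distance $\eta$ of an image of the other, then }D_\infty\le\eta.\tag{2}$$
In particular, $D_\infty\le\delta_\square$. We need two more operations.

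**Rounding colours.** Let $W$ be $(N,r)$-covered. Let $\vartheta$ send each $z$ to a nearest $z_c$, and let it act on kernels by push-forward. Every measure $\mu\le M_W$ satisfies $\mathrm{LP}(\mu,\vartheta\mu)\le r$. Hence
$$d_\square(G,\vartheta G)\le r\quad\text{for every image $G$ of $W$.}\tag{3}$$
For finitely many colours, the averages of a kernel over dyadic partitions converge to it in $L^1$. With (3), this shows that every kernel is a $d_\square$-limit of its averages over finite partitions.

**Refining.** Let $H=\pi V\in\mathcal I_X(V)$ with $X$ finite, and let $S,T$ be measurable subsets of $(\Omega\times X,\pi)$. Give $X'=X\times\{0,1\}^2$ the law of $(x',1_S,1_T)$, and let $H'$ be the resulting image of $V$ on $X'$. We call $H'$ the *refinement of $H$ by $S,T$*. Its image under the projection to $X$ is $H$, and $H'(S\times T)=V(S\times T)$.

## 3. Proof of Theorem 1

We pass back and forth between $U$ and $W$ using the same two couplings each time. Cut errors grow only linearly, while the total loss of $L^2$ norm stays bounded.

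We may assume $D_\infty<1$. Fix $\eta$ with $D_\infty<\eta\le1$. Approximate $U$ by its average over a finite partition, match that average using Lemma 6, and pull back. This gives a coupling $\pi$, and symmetrically a coupling $\sigma$, with
$$d_\square(\pi W,U)\le\eta,\qquad d_\square(\sigma U,W)\le\eta.$$
Define $W_0=W$, $U_j=\pi W_j$ and $W_{j+1}=\sigma U_j$. By (1) and induction,
$$d_\square(W_j,W)\le2j\eta,\qquad d_\square(U_j,U)\le(2j+1)\eta.\tag{4}$$

View all these kernels on the coupling space of $\pi$. Let $f$ be the indicator of a Borel subset of $Z$. Then $U_j[f]$ is a conditional expectation of $W_j[f]$, and $\|W_{j+1}[f]\|_2\le\|U_j[f]\|_2$. So for every $n\ge1$,
$$\sum_{j<n}\|W_j[f]-U_j[f]\|_2^2=\sum_{j<n}\big(\|W_j[f]\|_2^2-\|U_j[f]\|_2^2\big)\le\|W_0[f]\|_2^2-\|W_n[f]\|_2^2\le\tfrac14 .$$
The last step holds because both functions take values in $[0,1]$ and have the same mean.

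Put $\bar W=\frac1n\sum_{j<n}W_j$ and $\bar U=\frac1n\sum_{j<n}U_j$. By convexity, $\|\bar W[f]-\bar U[f]\|_2\le1/(2\sqrt n)$ for every such $f$. Since $\mathrm{LP}\le\mathrm{tv}$, we get $d_\square(\bar W,\bar U)\le1/(2\sqrt n)$. By (4) and the mixture property,
$$\delta_\square(U,W)\le(4n-3)\eta+\frac1{2\sqrt n}.$$
For $n=\lceil\eta^{-2/3}/4\rceil$, the right side is at most $2\eta^{1/3}+\eta\le3\eta^{1/3}$. Let $\eta\downarrow D_\infty$. ∎

## 4. Proof of Theorem 2

Both parts use the increment argument of Frieze and Kannan [7], with entropy in place of energy as in Tao [13].

### 4.1 Quotient sets

We show that, for every integer $1\le n\le\log_4k$,
$$\delta_\square(U,W)\le4r+9nD_k+\sqrt{2\log N/n}.\tag{5}$$

Fix $\eta>D_k$ and $\gamma<(\delta_\square(U,W)-\eta)/2$. For $0\le j\le n$ we construct a space $X_j$ on $4^j$ points, and images $U_j\in\mathcal I_{X_j}(U)$ and $W_j\in\mathcal I_{X_j}(W)$ with $d_\square(U_j,W_j)\le\eta$. The space $X_0$ is a single point.

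Suppose stage $j<n$ is built. By the triangle inequality, one $V\in\{U,W\}$ has $\delta_\square(V,V_j)>\gamma$. So the coupling space that defines $V_j$ contains sets $S,T$ with
$$\mathrm{LP}\big(V(S\times T),V_j(S\times T)\big)>\gamma.$$
Let $V_{j+1}$, on $X_{j+1}$, be the refinement of $V_j$ by $S,T$. Then $d_\square(V_{j+1},V_j)>\gamma$. Choose the image of the other kernel on $X_{j+1}$ by Lemma 6.

The projection of $W_{j+1}$ to $X_j$ is within $2\eta$ of $W_j$. Indeed, if $V=W$ it equals $W_j$, and if $V=U$ it is within $\eta$ of $U_j$ by (1).

Let $G_j$ be the projection of $W_n$ to $X_j$. By (1) and downward induction, $d_\square(G_j,W_j)\le2(n-j)\eta$. So both $U_j$ and $W_j$ are within $(2(n-j)+1)\eta$ of $G_j$. It follows that
$$d_\square(G_{j+1},G_j)>\gamma-4n\eta\qquad(0\le j<n).\tag{6}$$

The kernels $\vartheta G_j$ form a martingale on $X_n^2$, with values in the probability vectors on at most $N$ points. Their mean Shannon entropy lies in $[0,\log N]$. At step $j$ it decreases by $\mathbb E\,\mathrm{KL}(\vartheta G_{j+1}\|\vartheta G_j)$. By Pinsker's inequality $\mathrm{KL}\ge2\,\mathrm{tv}^2$, some $j<n$ has
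$$\mathbb E\,\mathrm{tv}(\vartheta G_{j+1},\vartheta G_j)\le\sqrt{\log N/(2n)}.$$
By (3), this $j$ satisfies $d_\square(G_{j+1},G_j)\le2r+\sqrt{\log N/(2n)}$. Compare with (6), and let $\gamma\uparrow(\delta_\square-\eta)/2$ and then $\eta\downarrow D_k$. This proves (5).

Now take $n=\lfloor\min\{\log_4k,\ (\log N)^{1/3}D_k^{-2/3}\}\rfloor$. If $n\ge1$, then (5) gives (a). If $n=0$, then $D_k\log N>\frac12$ and (a) is trivial. ∎

### 4.2 Overlay functionals for $Z=[N]$

As in [3], we build the test from a quotient of one of the kernels. We choose that quotient like the "final" partitions of [6, 8].

Put $L=\log(N+1)$. For a probability vector $p$ on $[N]$, define
$$\psi(p)=\sum_c\left(p_c+\tfrac1N\right)\log\left(p_c+\tfrac1N\right),\qquad g(p)_c=\log(1+Np_c)\in[0,L].$$
The vector $g(p)$ differs from $\nabla\psi(p)$ by a multiple of the all-ones vector. So $\psi$ varies by at most $L$ on the simplex. With $u$ the uniform distribution, Pinsker's inequality gives
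$$\psi(p')-\psi(p)-g(p)\cdot(p'-p)=2\,\mathrm{KL}\left(\tfrac{p'+u}2\,\Big\|\,\tfrac{p+u}2\right)\ge\mathrm{tv}(p',p)^2.\tag{7}$$
Put $\Psi(H)=\iint\psi(H)$. Let $\Psi_q(V)$ be the supremum of $\Psi$ over images of $V$ on at most $q$ points.

Fix $\eta>E_k$. Suppose $H$ is an image of $U$ or $W$ on a space $X$ with at most $k$ points. Apply Lemma 6 to the test $\beta=g(H)/L$. For each $V\in\{U,W\}$ we obtain $H_V\in\mathcal I_X(V)$ with
$$\langle H_V-H,g(H)\rangle\ge-L\eta.\tag{8}$$
By (7), $\Psi(H_V)\ge\Psi(H)-L\eta$. Hence $\Psi_q(W)\le\Psi_q(U)+L\eta$ for $q\le k$.

Let $n=\lfloor\log_4k\rfloor$. Some $q\in\{1,4,\dots,4^{n-1}\}$ has $\Psi_{4q}(U)\le\Psi_q(U)+L/n$. Choose an image $H$ of $U$ on at most $q$ points with $\Psi(H)\ge\Psi_q(U)-L\eta$. For both $V=U$ and $V=W$ we then have
$$\Psi_{4q}(V)\le\Psi(H)+L(1/n+2\eta).$$

Take $H_V$ as in (8). Let $S,T$ be any measurable subsets of its coupling space, and let $H'$ be the refinement of $H_V$ by $S,T$. Since $H'$ projects to $H_V$, integrating (7) gives
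$$\mathrm{tv}\big(V(S\times T),H(S\times T)\big)^2\le\iint\mathrm{tv}(H',H)^2\le\Psi(H')-\Psi(H)-\langle H_V-H,g(H)\rangle\le L(1/n+3\eta).$$
This bounds both $\delta_\square(U,H)$ and $\delta_\square(W,H)$. Letting $\eta\downarrow E_k$, we get
$$\delta_\square(U,W)\le2\sqrt{L(1/n+3E_k)}.\tag{9}$$
This is (b) for $Z=[N]$.

### 4.3 Overlay functionals for general $Z$

Recolour $z$ as $c\in[N]$ with probability
$$\kappa_c(z)=\frac{e^{-\lambda d(z,z_c)}}{\sum_{c'}e^{-\lambda d(z,z_{c'})}},$$
and let $\kappa V$ be the recoloured kernel.

For $b\in[0,1]^N$, the gradient of $v\mapsto\sum_cb_ce^{v_c}/\sum_ce^{v_c}$ has $\ell^1$ norm at most 1. So $\sum_cb_c\kappa_c$ is $\lambda$-Lipschitz. Since $\lambda\ge1$, this gives $E_k(\kappa U,\kappa W)\le\lambda E_k(U,W)$.

Put $\varrho(z)=\min_cd(z,z_c)$. The test with all $\beta_{ij}$ equal to $\min\{r,(\varrho-r)_+\}$ shows that $M_U\{\varrho>2r\}\le r+E_k/r$. If $\varrho(z)\le2r$, the labels $c$ with $d(z,z_c)>3r$ have total probability at most $Ne^{-\lambda r}=r$. Identifying $c$ with $z_c$, we obtain
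$$d_\square(W,\kappa W)\le3r,\qquad d_\square(U,\kappa U)\le3r+E_k/r.$$
Apply (9) to $\kappa U$ and $\kappa W$, and use $\mathrm{LP}\le\mathrm{tv}$:
$$\delta_\square(U,W)\le6r+E_k/r+2\sqrt{L(1/n+3\lambda E_k)}.$$
If $\lambda E_k\ge1$, then (b) is trivial. Otherwise $E_k/r\le\lambda E_k\le\sqrt{\lambda E_k}$, and (b) follows. ∎

**Remark.** Theorem 2 contains the implications from right convergence to cut convergence in [14, Theorem 1.1]. Take $U=W_n$, and let $n\to\infty$, then $k\to\infty$, then $r\to0$. Pointwise convergence of overlay functionals is enough. For fixed $k$ and $r$, the proof uses only a compact finite-dimensional family of tests $(a,\beta)$, on which $\mathcal C(V;\cdot)$ is Lipschitz uniformly in $V$. Loops in a test can be removed at arbitrarily small cost by splitting its vertices.

## 5. Optimality

For $Z=[N]$, kernels $U,W$ on a common space, and functions $f,h$ with values in $[-1,1]$,
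$$\int\left|\int(U-W)[f](x,y)\,h(y)\,dy\right|dx\le8\,d_\square(U,W).\tag{10}$$
To see this, split $h$ and the sign of the inner integral into positive and negative parts. Then use $|\int f\,d(\mu-\nu)|\le2\,\mathrm{tv}(\mu,\nu)$ for measures of equal mass.

### 5.1 The exponent 1/3

**Proposition 7.** Let $m\ge4$ and $\varepsilon=m^{-1/2}$. There are symmetric two-colour kernels with $D_\infty\le\varepsilon^3$ and $\delta_\square\ge\varepsilon/192$.

*Proof.* Put $t_j=j\varepsilon^3$, so that $t_0=0$ and $t_m=\varepsilon$. For $x,y\in[-1,1]^m$, define
$$F(x,y)=\tfrac12\operatorname{Im}\prod_{j=1}^m(1+\mathrm i\,t_jx_jy_j).$$
Since $\sum t_j^2\le1$, we have $|F|\le\frac12e^{1/2}<1$.

Let $u$ be $F$ on the uniform cube $\{\pm1\}^m$. Let $w$ be $F$ on the same product space with the last coordinate replaced by a variable $\xi$, where
$$\mathbb P(\xi=1)=\tfrac13,\qquad\mathbb P(\xi=-\tfrac12)=\tfrac23 .$$
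Thus $\mathbb E\xi=0$ and $\mathbb E\xi^2=\frac12$. Let $U,W$ be the two-colour kernels with $U[f]=u$ and $W[f]=w$, where $f=(1,-1)$.

*The quotient sets are close.* Couple $\xi$ with a uniform sign $x_m$ so that $\mathbb E[x_m\mid\xi]=\xi$, and keep the other coordinates. Since $F$ is affine in each coordinate, this exhibits $w$ as an image of $u$.

In the other direction, forget $\xi$, shift the remaining coordinates up by one, and insert an independent first coordinate. The resulting image of $w$ on the cube is
$$u'(x,y)=\tfrac12\operatorname{Im}\prod_{j=1}^m(1+\mathrm i\,t_{j-1}x_jy_j).$$
The operator $u-u'$ is diagonal in the Walsh basis. Its eigenvalue at a set $S$ is zero if $|S|$ is even. Otherwise it has absolute value
$$\tfrac12\Big|\prod_{j\in S}t_j-\prod_{j\in S}t_{j-1}\Big|\le\tfrac12|S|\,\varepsilon^{|S|-1}\varepsilon^3\le\tfrac12\varepsilon^3,$$
because $\varepsilon\le\frac12$. The cut norm is at most the operator norm, so (2) gives $D_\infty\le\varepsilon^3$.

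*The kernels are far apart.* Fix any coupling, and take $h=\xi$ in (10). Then $wh=\varepsilon\xi/4$. Since $u(-x,y)=-u(x,y)$, the function $uh$ is odd on the cube, so its law is symmetric.

Let $\phi$ be truncation to $[-\varepsilon/8,\varepsilon/8]$. Then $\mathbb E\phi(uh)=0$ and $\mathbb E\phi(wh)=-\varepsilon/24$. As $\phi$ is 1-Lipschitz, $8d_\square\ge\|uh-wh\|_1\ge\varepsilon/24$. ∎

### 5.2 The term $\sqrt{E_k\log N}$

**Proposition 8.** Let $\ell\ge1$, and let $R$ be a positive multiple of 16. There are symmetric kernels with $2^{2\ell-1}$ colours such that
$$E_\infty\le\frac{2\pi^2}{R^2\ell},\qquad\delta_\square\ge\frac1{64R}.$$

*Proof.* For $x\in(\mathbb Z/R)^\ell$, put $c_j(x)=\cos(2\pi x_j/R)$. Define probability measures on $\{\pm1\}^\ell$ by
$$p_{x,s}(\sigma)=2^{-\ell}\prod_j\big(1+s\sigma_jc_j(x)\big),\qquad p_x=\int_0^1p_{x,s}\,ds.$$
Set
$$V(x,y)=\delta_{(x-y)\bmod2}\otimes\tfrac12(p_x+p_y).$$
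Let $U$ and $W$ be the restrictions of $V$ to the points of even and of odd coordinate sum, each with the uniform measure. In both, $(x-y)\bmod2$ has even weight, so $2^{2\ell-1}$ colours suffice.

*The overlay functionals are close.* Let $e$ be uniform among the $2\ell$ vectors $\pm e_j$, and put $\gamma=1-\cos(2\pi/R)\le2\pi^2/R^2$. Averaging over $\pm e_j$ multiplies $c_j$ by $1-\gamma$. Hence
$$\mathbb E_e\,p_{x+e,s}=p_{x,s}-\frac\gamma\ell\,s\,\partial_sp_{x,s}.$$
Integration by parts in $s$ gives
$$\mathbb E_e\,p_{x+e}-p_x=\frac\gamma\ell\,(p_x-p_{x,1}).$$
Translation by $e$ preserves $x-y$ and exchanges the two parity classes. So each of $U,W$ is pointwise within $\gamma/\ell$, in $\mathrm{tv}$, of an average of relabellings of the other. The functional $\mathcal C$ is convex in the kernel and invariant under relabelling. Therefore $E_\infty\le\gamma/\ell$.

*The kernels are far apart.* Let $(x,x')$ be any coupling of the two classes. We may assume $8d_\square\le\frac14$, since otherwise we are done.

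Let $\chi$ be a character of $(\mathbb Z/2)^\ell$. Use (10) with $f$ equal to $\chi$ of the first colour component, and with $h=\chi(y)$. Pairing the inner integral with $\chi(x)$ gives
$$1-\big(\mathbb E\chi(x-x')\big)^2\le\tfrac14.$$
Average over $\chi$. By Parseval's identity, $\sum_v\mathbb P(x-x'\equiv v\bmod 2)^2\ge\frac34$. So some $v$ has probability at least $\frac34$. This $v$ has odd weight. Thus there is a fixed $j$ such that $x_j-x'_j$ is odd with probability at least $\frac34$.

Translations by $(R/2)e_j$ and $(R/4)e_j$ preserve both classes. The first shows that $\mathbb Ec_j(x)=\mathbb Ec_j(x')=0$. The second shows that $|c_j(x)|\le1/\sqrt2$ with probability at least $\frac12$.

So, with probability at least $\frac14$, the angles $\arccos c_j(x)$ and $\arccos c_j(x')$ are distinct multiples of $2\pi/R$ and the first lies in $[\pi/4,3\pi/4]$. On this event,
$$|c_j(x)-c_j(x')|\ge(2\pi/R)\sin(\pi/8)\ge2/R.$$
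Finally, $V[\sigma_j](x,y)=(c_j(x)+c_j(y))/4$. So (10) with $f=\sigma_j$ and $h=1$ gives
$$8d_\square\ge\tfrac14\,\mathbb E|c_j(x)-c_j(x')|\ge\frac1{8R}.\qquad∎$$

### 5.3 The term $\sqrt{\log N/\log k}$

The next construction is in the spirit of the lower bounds for weak regularity in [4, 10].

**Proposition 9.** Let $N\ge2$, $4\le k<\infty$ and $m=\lceil320(1+\log k/\log N)\rceil$. There are symmetric kernels with $Z=[N]$ such that $D_k,E_k\le1/k$ and $\delta_\square\ge1/(768\sqrt m)$.

*Proof.* For a probability measure $\mu$ on $[N]^m$, give $[N]^m\sqcup[m]$ the measure $\frac12\mu+\frac12\mathrm{unif}$. Define $V_\mu(x,t)=V_\mu(t,x)=\delta_{x_t}$ for $x\in[N]^m$ and $t\in[m]$. Give all other pairs colour 1.

Let $\mu$ be uniform and $U=V_\mu$. Put $\theta=1/(6k)$ and $n=4kmN\theta^{-3}$. We take $W=V_\nu$, where $\nu$ is the empirical measure of $n$ independent samples from $\mu$.

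*The quotients are close.* A fractional $k$-partition consists of functions $\rho_i$ on $[N]^m$ and $\tau_i$ on $[m]$. Put
$$v_{itc}=\int\rho_i(x)1_{x_t=c}\,d\mu,\qquad\alpha_i=\frac1m\sum_{t,c}v_{itc},\qquad\bar\tau_i=\frac1m\sum_t\tau_i(t).$$
Part $i$ has weight $(\alpha_i+\bar\tau_i)/2$. Cell $(i,j)$ gives colour $c$ the mass
$$\frac1{4m}\sum_t\big(\tau_j(t)v_{itc}+\tau_i(t)v_{jtc}\big)+\frac{1_{c=1}}4(\alpha_i\alpha_j+\bar\tau_i\bar\tau_j).$$

Use the norm $\|v\|=\frac1m\sum|v_{itc}|$. Changing $v$ by $s$ in this norm changes the weights by at most $s/2$, and the cell masses by at most $s$, both in $\ell^1$. Restoring the weights relabels mass at most $s/4$, which changes the cell masses by at most a further $s$. By Lemma 6, $D_k$ and $E_k$ are therefore at most twice the Hausdorff distance between the sets of possible $v$ for $\mu$ and for $\nu$.

These sets are compact and convex. So their Hausdorff distance is the largest difference of their support functions on the dual unit ball, namely
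$$\sup_{b\in[-1,1]^{kmN}}\left|\int\max_i\frac1m\sum_tb_{i,t,x_t}\ d(\mu-\nu)(x)\right|.$$
The integrand lies in $[-1,1]$ and is 1-Lipschitz in $b$ for the supremum norm. Take a $\theta$-net of $\theta^{-kmN}$ points. By Hoeffding's inequality, the probability of a deviation above $\theta$ at some net point is at most $2\theta^{-kmN}e^{-n\theta^2/2}<1$. Fix a sample with no such deviation. The supremum is then at most $3\theta$, so $D_k,E_k\le1/k$.

*The kernels are far apart.* By the choice of $m$, the number of points in the space of $W$ is at most
$$n+m\le865k^4mN\le\tfrac12N^{m/8}.$$
Here we used $N^{m/16}\ge Nk^4$ and $N^{m/16}\ge2^{m/16}\ge1730m$.

Fix a coupling. Let $(x,\omega)$ have its law conditioned on the first coordinate lying in $[N]^m$, so that $x$ is uniform. Let $p_t^\omega$ be the average of $W(\omega,\omega')$ over the points $\omega'$ coupled to $t\in[m]$. Put $B_{tc}=1_{x_t=c}-p_t^\omega(c)$.

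Apply (10) with signs $f_c$, and with $h$ given by signs $h_t$ on $[m]$ and by zero on $[N]^m$. This gives
$$8d_\square\ge\frac1{4m}\,\mathbb E\Big|\sum_{t,c}h_tf_cB_{tc}\Big|.$$
For independent uniform signs, the sum has second moment $\|B\|_F^2$ and fourth moment at most $9\|B\|_F^4$, where $\|\cdot\|_F$ is the Frobenius norm. By Hölder's inequality, its first absolute moment is at least $\|B\|_F/3$. Hence $d_\square\ge\mathbb E\|B\|_F/(96m)$.

Let $y_t^\omega$ be a most likely colour under $p_t^\omega$. If $x_t\ne y_t^\omega$, then $B_{t,x_t}\ge\frac12$. For a fixed word $y$, Markov's inequality applied to $N^{\#\{t:\,x_t=y_t\}}$ gives
$$\mathbb P(x\text{ agrees with }y\text{ in at least }3m/4\text{ places})\le\left(\frac{2-1/N}{N^{3/4}}\right)^m\le N^{-m/8},$$
since $2-1/N\le N^{5/8}$ for all integers $N\ge2$.

So, with probability at least $\frac12$, the word $x$ differs from every $y^\omega$ in more than $m/4$ places. On this event $\|B\|_F\ge\sqrt m/4$. Thus $\mathbb E\|B\|_F\ge\sqrt m/8$, which gives the bound. ∎

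### 5.4 Proofs of Theorem 3 and Corollary 4

The upper bounds in Theorem 3 are Theorems 1 and 2, with $k\to\infty$ where needed. For the lower bounds:

- Proposition 7 with $m=\max\{4,\lceil\eta^{-2/3}\rceil\}$ gives $\Delta^D\ge c\eta^{1/3}$.
- In Proposition 8, take the largest $\ell$ with $2^{2\ell-1}\le N$ and the least admissible $R$ with $2\pi^2/(R^2\ell)\le\eta$. This gives $\Delta^E\ge c\min\{1,\sqrt{\eta\log N}\}$.
- For finite $k$ and $\eta\ge1/k$, Proposition 9 bounds both $\Delta^D$ and $\Delta^E$ below by $c\min\{1,\sqrt{\log N/\log k}\}$.

Taking the larger of the relevant two bounds proves Theorem 3.

In Corollary 4, the statement about $D_\infty$ follows from Theorem 1. If $Z$ is compact, then for each $r>0$ a single $N$ works for all kernels. Theorem 2(b), with $k\to\infty$, then gives the implication for $E_\infty$.

If $Z$ is not compact, completeness gives an infinite $s$-separated subset for some $s>0$. For measures on this subset, $\mathrm{LP}\ge\min\{s,\mathrm{tv}\}$. Place the colours of Proposition 8 there, with $R=16$ and $\ell\to\infty$. Then $E_\infty\to0$, while $\delta_\square\ge\min\{s,2^{-10}\}$. ∎

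## 6. Proof of Theorem 5

We combine a dimension count with rounding of Shapley–Folkman type. Le and Weber [11] use such rounding to compare quotient sets of sparse graphs with their convex hulls approximately. Here we need exact equality.

Put $p=k+k^2$. A fractional colouring $\rho$ of a graph $F$ assigns to each vertex a probability vector on $[k]$. Its *statistic* is
$$\Big(\sum_v\rho(v),\ \sum_{(u,v):\,uv\in E(F)}\rho(u)\otimes\rho(v)\Big)\in\mathbb R^p.$$
Let $S(F)$ be the set of all statistics, and let $I(F)$ be the set of statistics of integral colourings. Under disjoint union, both sets add as Minkowski sums.

The $k$-part quotient set of the graphon of $F$ is determined by $S(F)$ and $|V(F)|$. Non-isomorphic graphs of the same order have different homomorphism densities, and hence positive cut distance [12]. So it suffices to find non-isomorphic forests $G,G'$ of the same order with $S(G)=S(G')$.

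**Step 1: equal convex hulls.** For a tree $F$ on $n$ vertices, $I(F)\subseteq\{0,\dots,2n\}^p$. Let $h_F$ be the support function of $I(F)$.

The hyperplanes through the origin with a normal in $\{-2n,\dots,2n\}^p\setminus\{0\}$ cut $\mathbb R^p$ into $n^{O_k(1)}$ chambers. On each chamber, every $h_F$ is linear with integer coefficients. So $h_F$ is encoded linearly by an integer vector of length $n^{O_k(1)}$.

There are at least $n^{n-2}/n!$ isomorphism types of trees, which is exponential in $n$. So for large $n$ there is a nontrivial integer relation $\sum_Fm_Fh_F=0$. Its positive and negative parts define forests $A$ and $B$, with no component type in common, such that
$$\operatorname{conv}I(A)=\operatorname{conv}I(B)=:K.$$
The sum of the first $k$ coordinates is the number of vertices, so $|V(A)|=|V(B)|>0$.

The vertices of $K$ lie in $I(A)\cap I(B)$. Every integer point of $K$ is a rational convex combination of them. Choose $q$ so that, for every $a\in I(A)\cup I(B)$, the point $qa$ is a sum of $q$ vertices of $K$.

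**Step 2: few fractional vertices.** In a bipartite graph, every statistic is attained with at most $2p$ non-integral vertices.

To see this, fix the colouring on one side. The statistic is then affine in the colouring of the other side. Take an extreme point of the polytope of colourings of that side with the given statistic. If more than $p$ of its vertices were non-integral, there would be more than $p$ independent two-sided perturbations. A nonzero combination of them would preserve the statistic, contradicting extremality. Now repeat with the two sides exchanged.

**Step 3: exchanging $A$ for $B$.** Put $t=2p+q\max\{|I(A)|,|I(B)|\}$, and let
$$G=(t+1)A\sqcup tB,\qquad G'=tA\sqcup(t+1)B.$$
These are non-isomorphic forests of the same order.

Take a statistic in $S(G)$, realised as in Step 2. At least $t+1-2p$ copies of $A$ are coloured integrally, so some $q$ of them have the same statistic $a$. Recolour these $q$ copies so that their statistics are vertices of $K$ with sum $qa$. The total statistic is unchanged.

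One copy of $A$ now has its statistic in $I(B)$. Replace it by a copy of $B$ with that statistic. This shows $S(G)\subseteq S(G')$. The reverse inclusion is symmetric. ∎
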